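\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf{1}}

\title[Extremal components of the XXZ ground state]{Extremal components of the XXZ ground state: log-supermodularity and a conjecture of Razumov and Stroganov}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Razumov and Stroganov conjectured in 2001 that, for the periodic XXZ chain of length $2n+1$ at $\Delta=-1/2$, the largest ground state component is the alternating one and equals the number of $n\times n$ alternating sign matrices. The value of this component was established in 2007, while its maximality remained an observation. We complete the proof by finding the largest component for every length, every magnetization and every real $\Delta$. For $\Delta<1$, it is attained exactly when the up spins are spread as evenly as possible, and the smallest component is attained exactly when they form a single block. For $\Delta>1$, the block is the largest. The reason behind the first result is that the logarithm of the ground state is strictly supermodular in the positions of the up spins. We prove this also for asymmetric hopping, in the optimal range of parameters. As consequences, a row of the six-vertex model on a cylinder satisfies the FKG inequality for all $c>0$, although the model itself violates the lattice condition for $c<1$, and the exclusion process biased towards higher current is most likely to be evenly spaced, however small the bias.
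\end{abstract}

\maketitle

\section{Introduction}

The periodic \emph{XXZ chain} of length $N$ is given by the Hamiltonian
\[
H=-\frac12\sum_{j\in\mathbb Z/N\mathbb Z}\left(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}+\Delta\,\sigma^z_j\sigma^z_{j+1}\right),\qquad \Delta\in\mathbb R.
\]
It preserves the number $n$ of up spins. For fixed $n$, we index the spin basis by \emph{configurations}, that is, by words $\eta=\eta_1\cdots\eta_N$ with $n$ ones (\emph{particles}) and $N-n$ zeros, written around a circle. By the Perron--Frobenius theorem, the lowest eigenvalue in this sector is simple, and its eigenvector $\psi$, the \emph{ground state}, can be chosen positive. It is invariant under rotation. For $N=7$, $n=3$ and $\Delta=-1/2$, its components are as follows:
\begin{equation}\label{eq:example}
\begin{array}{c|ccccc}
\eta & 1110000 & 1101000 & 1011000 & 1100100 & 1010100\\ \hline
\psi(\eta) & 1&3&3&4&7
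\end{array}
\end{equation}
The entry $7$ is the number of $3\times3$ alternating sign matrices. In general, there are $A_n=\prod_{j=0}^{n-1}(3j+1)!/(n+j)!$ such matrices of order $n$, see \cite{Zei96}. Razumov and Stroganov \cite[Conjecture~2]{RS01} conjectured that, for $N=2n+1$ and $\Delta=-1/2$, the normalization $\psi(1\cdots10\cdots0)=1$ makes all components integers, and that the largest component is the alternating one and equals $A_n$. Razumov, Stroganov and Zinn-Justin \cite{RSZ07} proved the integrality and evaluated the alternating component. They record its maximality as an observation, and we know of no proof in the literature.

The same question arises for other parameters, since the normalized squares $\psi(\eta)^2$ are the probabilities of the outcomes when all spins are measured. The predictions of St\'ephan, Misguich and Pasquier \cite{SMP11} for the R\'enyi--Shannon entropies of the chain take the most probable configuration, together with its degeneracy, as an input. For the exclusion process on a ring conditioned on a high current, which is an XXZ chain with asymmetric hopping, Popkov, Sch\"utz and Simon \cite{PSS10} obtained an explicit repulsive potential in the limit of infinite current. For $\Delta>1$, the ground state is known to describe a droplet when $n$ or $\Delta$ is large \cite{NS01,Ken05}.

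In this paper, we determine the most probable configuration for all $N$, $n$ and $\Delta$ (Theorem~\ref{thm:extremal}). For $\Delta<1$, this is derived from an inequality between four components of $\psi$, namely strict log-supermodularity (Theorem~\ref{thm:super}). The closest earlier result is the FKG lattice condition for the height function of the six-vertex model with weights $(1,1,c)$ and $c\ge1$, see \cite{DKMO24}, and see \cite[Appendix~A]{Rya26} for FKG inequalities in continuous time. As $\Delta=1-c^2/2$, the weak form of our inequality could be extracted from it for symmetric hopping and $\Delta\le1/2$. This range contains $\Delta=-1/2$, but we have not seen the consequence for the components stated. For $1/2<\Delta<1$, the lattice condition fails in the two-dimensional model, and a different argument is required.

Our proof does not use the Bethe ansatz for $\Delta<1$. We follow a function along the evolution in imaginary time and apply a maximum principle, as is done for the concavity of solutions of parabolic equations \cite{Kor83}. For $\Delta>0$, neighboring particles attract each other, and this contributes a term of the wrong sign. The main new ingredient is a second family of inequalities, see \eqref{eq:S}, which compensates for this term and which is itself preserved because of the factorization \eqref{eq:factor}. To pass from supermodularity to the extremal configurations, we use a classical argument from Aubry--Mather theory \cite{AL83}, versions of which are also known for lattice gases \cite{Hub78} and in queueing theory \cite{Haj85,AGH00}. For $\Delta>1$, we show instead that Bethe's sum over permutations has only positive terms, so that $\psi$ is convex.

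\section{Main results}\label{sec:main}

We assume $2\le n\le N-2$ throughout; otherwise all configurations are rotations of each other. A configuration is a \emph{block} if it is a rotation of $1\cdots10\cdots0$. It is \emph{balanced} if it is a rotation of the configuration with particles at
\[
\lfloor iN/n\rfloor,\qquad i=0,1,\ldots,n-1.
\]
For $N=2n$ and $N=2n+1$, these positions are $0,2,\ldots,2n-2$. For $N=8$ and $n=3$, we get $10100100$. There are $N/\gcd(N,n)$ balanced configurations.

\begin{theorem}\label{thm:extremal}
Let $\psi$ be the ground state of $H$ in the sector with $n$ particles.
\begin{enumerate}
\item If $\Delta<1$, then $\psi$ attains its maximum precisely at the balanced configurations and its minimum precisely at the blocks.
\item If $\Delta>1$, then $\psi$ attains its maximum precisely at the blocks. If in addition $n$ divides $N$, then it attains its minimum precisely at the balanced configurations.
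\end{enumerate}
\end{theorem}

For $\Delta=1$, the ground state is constant. In the smallest case $N=4$, $n=2$, one finds
\[
\frac{\psi(1010)}{\psi(1100)}=\frac{\sqrt{\Delta^2+8}-\Delta}{2},
\]
which exceeds $1$ if and only if $\Delta<1$. We do not determine the minimum when $\Delta>1$ and $n$ does not divide $N$.

For $N=2n+1$, $\Delta=-1/2$ and the normalization in which blocks have the value $1$, Theorems~1 and~2 of \cite{RSZ07} state that all components are integers and that the component with particles at $1,3,\ldots,2n-1$ is $A_n$. Together with Theorem~\ref{thm:extremal}, this gives the conjecture of Razumov and Stroganov in full.

\begin{cor}\label{cor:RS}
For $N=2n+1$ and $\Delta=-1/2$, the ratio of the largest to the smallest component of $\psi$ is $A_n$. The largest component occurs only at the rotations of $(10)^n0$, and the smallest only at the blocks.
\end{cor}

\begin{remark}
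For $N=2n$ and $\Delta<1$, Theorem~\ref{thm:extremal} confirms that the two N\'eel states are the most probable configurations, as used in \cite{SMP11}. The min-entropy of the ground state is therefore given by its overlap with the N\'eel state, which is studied in \cite{BS17}.
\end{remark}

For the second main result, we describe configurations by the positions of their particles. Let $\Omega$ be the set of strictly increasing integer sequences $x=(x_i)_{i\in\mathbb Z}$ with $x_{i+n}=x_i+N$. Reducing modulo $N$ gives a configuration, and we regard functions of configurations as functions on $\Omega$. The set $\Omega$ is a distributive lattice with respect to the componentwise minimum $\wedge$ and maximum $\vee$.

\begin{definition}
A function $u\colon\Omega\to\mathbb R$ is \emph{supermodular} if
\[
u(x\vee y)+u(x\wedge y)\ge u(x)+u(y)\qquad\text{for all }x,y\in\Omega.
\]
It is \emph{strictly supermodular} if the inequality is strict whenever $x$ and $y$ are incomparable.
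\end{definition}

We write $i\equiv j$ for congruence modulo $n$. Let $e_k$ be the indicator sequence of $k+n\mathbb Z$, and let $g_k(x)=x_{k+1}-x_k-1$ be the $k$-th \emph{gap}. Thus $x+e_k\in\Omega$ if and only if $g_k(x)\ge1$, and $x-e_k\in\Omega$ if and only if $g_{k-1}(x)\ge1$. For $a>0$, $b\ge0$ and $\kappa\in\mathbb R$, we define the following operator on functions of configurations:
\begin{equation}\label{eq:L}
(Lf)(x)=\sum_{k=1}^n\Big(a\,f(x+e_k)+b\,f(x-e_k)+\kappa\,[g_k(x)=0]\,f(x)\Big).
\end{equation}
Here terms with an argument outside $\Omega$ are omitted, and $[\,\cdot\,]$ is $1$ or $0$ according as the statement is true or false. For $a=b=1$ and $\kappa=2\Delta$, we have $-H=L+\Delta(N-4n)/2$.

The matrix of $L$ is irreducible and nonnegative off the diagonal. Hence it has a positive eigenvector that is unique up to scaling, which we again call $\psi$. For every positive $f$, the function $e^{tL}f$ converges to $\psi$ after normalization as $t\to\infty$. If $x$ has $m$ nonzero gaps, then the constant function $\one$ satisfies
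\begin{equation}\label{eq:const}
(L\one)(x)=(a+b-\kappa)m+\kappa n.
\end{equation}
Since $m=1$ and $m=2$ both occur, $\psi$ is constant if and only if $\kappa=a+b$.

\begin{theorem}\label{thm:super}
Let $a>0$, $b\ge0$ and $\kappa\in\mathbb R$.
\begin{enumerate}
\item If $\kappa<a+b$, then $\log\psi$ is strictly supermodular. Moreover, $\log(e^{tL}\one)$ is supermodular for every $t\ge0$.
\item If $\kappa>a+b$, then $\log\psi$ is not supermodular.
\end{enumerate}
\end{theorem}

In \eqref{eq:example}, for instance, the positions $(2,3,5)$ and $(1,4,5)$ have the meet $(1,3,5)$ and the join $(2,4,5)$, and the theorem asserts that
\[
\psi(1010100)\,\psi(0101100)=7\cdot3>3\cdot4=\psi(0110100)\,\psi(1001100).
\]

\subsection*{Outline of the paper}
Section~\ref{sec:lattice} collects the properties of supermodular functions that we need. Theorem~\ref{thm:super} is proved in Section~\ref{sec:super} and Theorem~\ref{thm:extremal} in Section~\ref{sec:extremal}. The applications to the six-vertex model and to the exclusion process are given in Section~\ref{sec:further}.

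\section{Supermodular functions of configurations}\label{sec:lattice}

The maps $(\tau x)_i=x_i+1$ and $(\sigma x)_i=x_{i+1}$ are commuting automorphisms of the lattice $\Omega$. We call a function on $\Omega$ \emph{invariant} if it is unchanged by both. The invariant functions are exactly the rotation invariant functions of configurations. They are preserved by $L$, and they depend only on the gaps $(g_1,\ldots,g_n)$.

For $i\not\equiv j$ and $x\in\Omega$ with $g_i(x),g_j(x)\ge1$, we put
\[
D_{ij}u(x)=u(x+e_i+e_j)-u(x+e_i)-u(x+e_j)+u(x).
\]
We begin with the usual local criterion.

\begin{lemma}\label{lem:local}
A function $u$ is supermodular if and only if all $D_{ij}u(x)$ are nonnegative, and strictly supermodular if and only if all of them are positive.
\end{lemma}

\begin{proof}
Necessity is clear. Any $w\le x$ in $\Omega$ are joined by a chain in $\Omega$ whose steps are of the form $e_i$. Indeed, if $w_i<x_i$ and $g_i(w)=0$, then also $w_{i+1}<x_{i+1}$. As not all gaps vanish, there is an $i$ with $w_i<x_i$ and $g_i(w)\ge1$, and we may replace $w$ by $w+e_i$.

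Given $x$ and $y$, let $w=x\wedge y$ and choose such chains $(x^k)$ from $w$ to $x$ and $(y^l)$ from $w$ to $y$. The supports of $x-w$ and $y-w$ are disjoint, so $x^k+y^l-w=x^k\vee y^l\in\Omega$. Telescoping over this grid writes $u(x\vee y)+u(w)-u(x)-u(y)$ as a sum of terms $D_{ij}u(z)$. The sum is nonempty if $x$ and $y$ are incomparable.
\end{proof}

An example is the invariant function
\begin{equation}\label{eq:v}
v(x)=\sum_{1\le i<j\le n}(x_j-x_i)(N-x_j+x_i),\qquad\text{for which all } D_{ij}v(x)=2.
\end{equation}
The argument for the maximum in the next lemma is the one from \cite{AL83} mentioned in the introduction.

\begin{lemma}\label{lem:extremal}
An invariant supermodular function $u$ attains its maximum at the balanced configurations and its minimum at the blocks. If $u$ is strictly supermodular, then there are no other maximizers or minimizers.
\end{lemma}

\begin{proof}
By passing to $u+\varepsilon v$ and letting $\varepsilon\downarrow0$, it suffices to treat the strict case. As $u$ takes finitely many values and is invariant, we need only show that each maximizer is balanced and each minimizer is a block.

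Let $x$ be a maximizer and $p,q\in\mathbb Z$. Then $\sigma^p\tau^{-q}x$ is a maximizer as well. It is comparable with $x$, because otherwise the meet or the join would have a larger value. So, for fixed $p$, no integer $q$ lies strictly between two of the numbers $x_{i+p}-x_i$, $i\in\mathbb Z$. These numbers therefore take one value or two consecutive values. Their mean over a period is $pN/n$, whence
\[
|x_{i+p}-x_i-pN/n|<1\qquad\text{for all } i,p.
\]
After applying powers of $\sigma$ and $\tau$, we may assume that the periodic sequence $x_i-iN/n$ is maximal at $i=0$ and that $x_0=0$. Then $-1<x_i-iN/n\le0$, that is, $x_i=\lfloor iN/n\rfloor$.

Now suppose that $x$ is not a block. Then there are $i<j<i+n$ with $g_i(x),g_j(x)\ge1$, and we have
\begin{equation}\label{eq:d}
x+d,\ x-d\in\Omega\qquad\text{for } d=e_{i+1}+\cdots+e_j .
\end{equation}
The sequences $x+d$ and $\tau(x-d)$ are incomparable, with meet $x$ and join $\tau x$. Thus $2u(x)>u(x+d)+u(x-d)$, and $x$ is not a minimizer.
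\end{proof}

For a positive function $f$, we define the \emph{rates}
\[
r_k^\pm(x)=\begin{cases} f(x\pm e_k)/f(x), & x\pm e_k\in\Omega,\\ 0,&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:rates}
Let $f$ be positive and invariant, and suppose that $u=\log f$ is supermodular.
\begin{enumerate}
\item If $j\not\equiv k$ and $x,x+e_j\in\Omega$, then $r_k^+(x+e_j)\ge r_k^+(x)$ and $r_k^-(x+e_j)\le r_k^-(x)$.
\item If $g_k(z)=1$, then $f(z+e_k)\,f(z-e_{k+1})\le f(z)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $r_k^+(x)>0$, then $r_k^+(x+e_j)=r_k^+(x)\exp D_{jk}u(x)$. If $r_k^-(x+e_j)>0$, then $x-e_k\in\Omega$ and $r_k^-(x)=r_k^-(x+e_j)\exp D_{jk}u(x-e_k)$. This proves (1).

For (2), let $\rho=\sigma\tau^{-1}$, so that $(\rho z)_i=z_i+g_i(z)$. We have $\rho z\ge z$, $(\rho z)_k=z_k+1$ and $\rho(z-e_{k+1})=\rho z-e_k$. Hence $z+e_k$ and $\rho(z-e_{k+1})$ have the meet $z$ and the join $\rho z$. The assertion follows since $f$ is unchanged by $\rho$.
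\end{proof}

\section{Proof of Theorem~\ref{thm:super}}\label{sec:super}

Let $f$ be positive and invariant, and let $u=\log f$. A dot denotes the derivative at $t=0$ when $f$ is replaced by $e^{tL}f$. By \eqref{eq:L},
\begin{equation}\label{eq:udot}
\dot u=\frac{Lf}{f}=\sum_{k=1}^n\Big(a\,r_k^++b\,r_k^-+\kappa\,[g_k=0]\Big).
\end{equation}
For $x\in\Omega$ with $g_k(x)=1$ and $g_{k+1}(x)\ge1$, we introduce
\begin{equation}\label{eq:S}
S_k(x)=b\,r^-_{k+1}(x)+a\,r_k^+(x+e_k+e_{k+1})-\kappa .
\end{equation}
Displaying only the four sites from $x_k$ to $x_k+3$, this reads
\[
S_k(x)=b\,\frac{f(1100)}{f(1010)}+a\,\frac{f(0011)}{f(0101)}-\kappa .
\]
We say that $f$ is \emph{admissible} if all $D_{ij}u(x)$ and all $S_k(x)$ are nonnegative. By invariance, these are finitely many conditions.

The next two lemmas show that none of these quantities can decay faster than exponentially while $f$ is admissible. In both, $C$ stands for positive constants that depend only on $N$, $a$, $b$ and an upper bound for $\max f/\min f$.

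\begin{lemma}\label{lem:D}
If $f$ is admissible, then $D_{ij}\dot u(x)\ge-C\,D_{ij}u(x)$. If moreover $D_{ij}u(x)=0$ and $D_{ij}\dot u(x)=0$, then the following hold:
\begin{enumerate}
\item[(a)] $D_{ij}u(x+e_k)=0$ for every $k$ for which this expression is defined.
\item[(b)] $D_{i-1,j}u(x+e_i)=0$, provided that $i-1\not\equiv j$ and $g_{i-1}(x)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $D=D_{ij}u(x)$. We apply $D_{ij}$ at $x$ to each term of \eqref{eq:udot}, starting with $r_k^+$.

\emph{Case 1: $k\not\equiv i,j$ and $g_k(x)\ge1$.} Put $r=r_k^+(x)$, $P=D_{ik}u(x)$, $Q=D_{jk}u(x)$ and $D'=D_{ij}u(x+e_k)$. The values of $r_k^+$ at $x$, $x+e_i$, $x+e_j$ and $x+e_i+e_j$ are $r$, $re^P$, $re^Q$ and $re^{P+Q+D'-D}$. Therefore
\[
D_{ij}r_k^+(x)=r(e^P-1)(e^Q-1)+re^{P+Q}\big(e^{D'-D}-1\big)\ge-CD.
\]

\emph{Case 2: $k\not\equiv i,j$ and $g_k(x)=0$.} The rate vanishes at all four points unless $k+1\equiv i$ or $k+1\equiv j$. If $k+1\equiv i$, then
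\[
D_{ij}r_k^+(x)=r_k^+(x+e_i)\big(\exp D_{kj}u(x+e_i)-1\big)\ge0,
\]
and the case $k+1\equiv j$ is the same with $i$ and $j$ exchanged.

\emph{Case 3: $k\equiv i$} (and likewise $k\equiv j$). Here
\[
D_{ij}r_i^+(x)=r_i^+(x)\big(1-e^D\big)+\Big(r_i^+(x+e_i+e_j)-r_i^+(x+e_i)\Big).
\]
The first summand is at least $-CD$. If $g_i(x)\ge2$, the second is $r_i^+(x+e_i)(\exp D_{ij}u(x+e_i)-1)\ge0$. If $g_i(x)=1$ and $j\not\equiv i+1$, it is zero. If $g_i(x)=1$ and $j\equiv i+1$, it equals $r_i^+(x+e_i+e_{i+1})$, and we call this term \emph{exceptional}.

The reflection $(x_i)\mapsto(-x_{-i})$ reverses the order of $\Omega$. It preserves supermodularity and exchanges the two kinds of rates. Thus the terms $D_{ij}r_k^-(x)$ decompose in the same way. For $g_i(x)=1$ and $j\equiv i+1$, the exceptional term is now
\[
r_{i+1}^-(x)-r_{i+1}^-(x+e_i)=r_{i+1}^-(x).
\]

Finally, $D_{ij}[g_k=0]$ vanishes at $x$ unless $i$ and $j$ are congruent to $k$ and $k+1$ in some order. In that case, it equals $-[g_k(x)=1]$. Each resulting term $-\kappa$ combines with the two exceptional terms belonging to the gap $g_k$ to give $S_k(x)\ge0$. (For $n=2$, there may be two such gaps, and they use different exceptional terms.)

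We have written $D_{ij}\dot u(x)$ as a sum of terms that are all at least $-CD$, which proves the inequality. If $D=0$ and the sum is zero, then each of the terms vanishes. As $a>0$, Cases~1 and~3 give (a), and Case~2 gives (b).
\end{proof}

\begin{lemma}\label{lem:S}
If $f$ is admissible, then $\dot S_k(x)\ge-C\,S_k(x)$.
\end{lemma}

\begin{proof}
We may assume $x_k=0$ and $x_{k+1}=2$, so that no other particle occupies one of the sites $0,1,2,3$. For $0\le p<q\le3$, let $x^{pq}\in\Omega$ be obtained by moving these two particles (and their periodic copies) to $p$ and $q$. We abbreviate $f_{pq}=f(x^{pq})$, $\dot u_{pq}=\dot u(x^{pq})$ and $r_l^\pm(pq)=r_l^\pm(x^{pq})$. With
\[
\alpha=\frac{f_{01}}{f_{02}}=r^-_{k+1}(02),\qquad \beta=\frac{f_{23}}{f_{13}}=r_k^+(13),
\]
the quantity $S=S_k(x)$ equals $b\alpha+a\beta-\kappa$, and
\begin{equation}\label{eq:Sdot}
\dot S=b\alpha\,(\dot u_{01}-\dot u_{02})+a\beta\,(\dot u_{23}-\dot u_{13}).
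\end{equation}
We insert \eqref{eq:udot} and treat two groups of terms separately.

\emph{Jumps of the other particles.} Let $l\not\equiv k,k+1$. The rate $r_l^+$ contributes $a$ times
\[
T^+=b\alpha\big(r_l^+(01)-r_l^+(02)\big)+a\beta\big(r_l^+(23)-r_l^+(13)\big).
\]
If $r_l^+(02)=0$, then Lemma~\ref{lem:rates}(1) gives $r_l^+(01)=0$ and $T^+\ge0$. Otherwise $S'=S_k(x+e_l)$ is defined. Let $\alpha'$ and $\beta'$ be the ratios belonging to $x+e_l$. Then $\alpha\,r_l^+(01)=\alpha'\,r_l^+(02)$ and $\beta\,r_l^+(23)=\beta'\,r_l^+(13)$, so
\[
T^+=r_l^+(02)\,b(\alpha'-\alpha)+r_l^+(13)\,a(\beta'-\beta).
\]
By Lemma~\ref{lem:rates}(1), we have $\beta'\ge\beta$ and $r_l^+(13)\ge r_l^+(02)$. Consequently,
\[
T^+\ge r_l^+(02)\,(S'-S)\ge-CS.
\]
The rate $r_l^-$ contributes $b$ times the analogous expression $T^-$. If $r_l^-(13)=0$, then $T^-\ge0$. Otherwise we let the primes refer to $x-e_l$. Now $\alpha'\ge\alpha$ and $r_l^-(02)\ge r_l^-(13)$, and we obtain $T^-\ge r_l^-(13)(S'-S)\ge-CS$.

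\emph{Jumps of the particles $k$ and $k+1$, and the terms with $\kappa$.} The sequence $x^{01}$ has exactly one more vanishing gap than $x^{02}$, and $x^{23}$ has exactly one more than $x^{13}$. By Lemma~\ref{lem:rates}(1), the outward jumps satisfy $r_k^-(01)\ge r_k^-(02)$ and $r_{k+1}^+(23)\ge r_{k+1}^+(13)$, so we may discard them. The rest of \eqref{eq:Sdot} is
\[
b\alpha\left(\frac a\alpha+\kappa-b\alpha-a\,\frac{f_{12}+f_{03}}{f_{02}}\right)
+a\beta\left(\frac b\beta+\kappa-a\beta-b\,\frac{f_{12}+f_{03}}{f_{13}}\right).
\]
Substituting $\kappa=b\alpha+a\beta-S$, this becomes $-(b\alpha+a\beta)S+ab\,W$, where
\[
W=2+2\alpha\beta-(f_{12}+f_{03})\left(\frac{\alpha}{f_{02}}+\frac{\beta}{f_{13}}\right).
\]

It remains to show that $W\ge0$. Put
\[
X_1=\frac{f_{01}f_{12}}{f_{02}^2},\qquad Y_1=\frac{f_{02}f_{23}}{f_{12}f_{13}},\qquad
X_2=\frac{f_{12}f_{23}}{f_{13}^2},\qquad Y_2=\frac{f_{01}f_{13}}{f_{02}f_{12}}.
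\]
The point of these ratios is that $X_1Y_1=X_2Y_2=\alpha\beta$. Supermodularity gives $f_{03}\le f_{02}f_{13}/f_{12}$, and hence
\begin{equation}\label{eq:factor}
W\ge2+2\alpha\beta-X_1-X_2-Y_1-Y_2=(1-X_1)(1-Y_1)+(1-X_2)(1-Y_2).
\end{equation}
Lemma~\ref{lem:rates}(2), applied to $z=x^{02}$ and $z=x^{13}$, shows that $X_1,X_2\le1$. The sequences $\tau x^{02}$ and $x^{23}$ have the meet $x^{13}$ and the join $\tau x^{12}$, which gives $Y_1\le1$. The sequences $\tau x^{01}$ and $x^{13}$ have the meet $x^{12}$ and the join $\tau x^{02}$, which gives $Y_2\le1$. So the right-hand side of \eqref{eq:factor} is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
Let $\kappa<a+b$, and let $f_t=e^{tL}\exp(\varepsilon v)$ with $v$ as in \eqref{eq:v}. At time $0$, all $D_{ij}u(x)$ equal $2\varepsilon$, and all $S_k(x)$ tend to $a+b-\kappa$ as $\varepsilon\to0$. So, for small $\varepsilon>0$, all these quantities are initially positive.

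Suppose that one of them, say $F$, is the first to vanish, and that this happens at time $T$. On $[0,T]$, the functions $f_t$ are admissible and $\max f_t/\min f_t$ is bounded. Lemmas~\ref{lem:D} and~\ref{lem:S} give $\dot F\ge-CF$ there. Hence $F(T)\ge e^{-CT}F(0)>0$, a contradiction. Thus $f_t$ is admissible for all $t$. Admissibility is a closed condition that is unaffected by scaling. Letting $\varepsilon\downarrow0$ or $t\to\infty$, we see that $e^{tL}\one$ and $\psi$ are admissible. By Lemma~\ref{lem:local}, their logarithms are supermodular.

Next we prove strictness for $u=\log\psi$. Here $\dot u$ is constant, so all $D_{ij}\dot u$ vanish. Suppose that $D_{ij}u(x)=0$ for some $i,j,x$. Subtract $1$ from the gaps $g_i$ and $g_j$. This identifies the domain of $D_{ij}u$, up to translation, with the set of all vectors of $n$ nonnegative integers with sum $N-n-2$. The move $x\mapsto x+e_k$ transfers a unit from the $k$-th coordinate to the cyclically preceding one, and such moves lead from any vector to any other. By Lemma~\ref{lem:D}(a), the function $D_{ij}u$ therefore vanishes identically.

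If $i-1\not\equiv j$, then its domain contains a point with $g_{i-1}=0$. By Lemma~\ref{lem:D}(b) and the previous step, $D_{i-1,j}u$ vanishes identically too. Repeating this, we arrive at $D_{j+1,j}u=D_{j,j+1}u=0$. Lowering the first index again, we get $D_{k,j+1}u=0$ for all $k\not\equiv j+1$, and then all second differences vanish by invariance under $\sigma$. So both $u$ and $-u$ are supermodular. By Lemma~\ref{lem:extremal}, the blocks both minimize and maximize $u$. Hence $\psi$ is constant, which contradicts \eqref{eq:const}. In view of Lemma~\ref{lem:local}, this proves (1).

Now let $\kappa>a+b$ and $L\psi=\theta\psi$, and assume that $\log\psi$ is supermodular. Then the blocks are minimizers, and the eigenvalue equation at a block gives $\theta\ge(a+b-\kappa)+\kappa n$. At a maximizer with $m$ nonzero gaps, it gives $\theta\le(a+b-\kappa)m+\kappa n$. Therefore $m=1$, so the maximizer is a block and $\psi$ is constant. This again contradicts \eqref{eq:const}, and (2) follows.
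\end{proof}

\section{Proof of Theorem~\ref{thm:extremal}}\label{sec:extremal}

In this section, $a=b=1$ and $\kappa=2\Delta$. Part~(1) follows at once from Theorem~\ref{thm:super} and Lemma~\ref{lem:extremal}.

For part~(2), write $\Delta=\cosh\gamma$ with $\gamma>0$. Reversing all spins commutes with $H$ and maps blocks to blocks, so we may assume $n\le N/2$; this holds anyway if $n$ divides $N$. We use the Bethe ansatz \cite{Bet31} with the functions
\[
z(\lambda)=\frac{\cosh(\lambda+\gamma/2)}{\cosh(\lambda-\gamma/2)},\qquad
B(\lambda,\mu)=\frac{\sinh(\mu-\lambda-\gamma)}{\sinh(\mu-\lambda)}=\frac{1+z(\lambda)z(\mu)-2\Delta z(\lambda)}{z(\mu)-z(\lambda)}.
\]
The last equality follows from the addition formulas. The function $z$ is positive and strictly increasing on $\mathbb R$, and $B(\lambda,\mu)>0$ whenever $|\mu-\lambda|>\gamma$. We solve the Bethe equations in this region by a variational argument in the style of Yang and Yang \cite{YY69}.

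\begin{lemma}\label{lem:roots}
There are real numbers $\lambda_1,\ldots,\lambda_n$ with $\lambda_{j+1}-\lambda_j>\gamma$ for $1\le j<n$ such that
\begin{equation}\label{eq:bethe}
z(\lambda_j)^N=\prod_{k\ne j}\frac{B(\lambda_j,\lambda_k)}{B(\lambda_k,\lambda_j)},\qquad 1\le j\le n.
\end{equation}
\end{lemma}

\begin{proof}
For $|t|>\gamma$, let $\varphi(t)=\log\big(\sinh(t+\gamma)/\sinh(t-\gamma)\big)$. This function is odd, and \eqref{eq:bethe} says that $N\log z(\lambda_j)=\sum_{k\ne j}\varphi(\lambda_j-\lambda_k)$. These are the equations for a critical point of
\[
\Phi(\lambda_1,\ldots,\lambda_n)=N\sum_{j}\int_0^{\lambda_j}\log z(t)\,dt-\sum_{k<j}\int_\gamma^{\lambda_j-\lambda_k}\varphi(t)\,dt .
\]
The singularity of $\varphi$ at $\gamma$ is logarithmic, so $\Phi$ is continuous on the closed set where all $\lambda_{j+1}-\lambda_j\ge\gamma$. We have $\log z(t)\to\pm\gamma$ as $t\to\pm\infty$ and $\varphi(t)\to2\gamma$ as $t\to\infty$, both exponentially fast. Hence
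\[
\Phi=\gamma N\sum_j|\lambda_j|-2\gamma\sum_{k<j}(\lambda_j-\lambda_k)+O(1)\ge\gamma(N-2n+2)\sum_j|\lambda_j|+O(1).
\]
As $N\ge2n$, the function $\Phi$ attains a minimum on this set. At a boundary point, replace each $\lambda_j$ by $\lambda_j+j\varepsilon$. The derivative of $\Phi$ with respect to $\varepsilon$ tends to $-\infty$ as $\varepsilon\downarrow0$, because $\log z$ is bounded, $\varphi$ is positive on $(\gamma,\infty)$ and $\varphi(t)\to\infty$ as $t\downarrow\gamma$. So the minimum is attained in the interior.
\end{proof}

Let $z_j=z(\lambda_j)$. Multiplying the equations \eqref{eq:bethe} gives $z_1\cdots z_n=1$. We identify $x\in\Omega$ with $(x_1,\ldots,x_n)$, and we define, for all $x\in\mathbb R^n$,
\begin{equation}\label{eq:Psi}
\Psi(x)=\sum_{\pi\in\mathcal S_n}\ \prod_{1\le i<j\le n}B(\lambda_{\pi(i)},\lambda_{\pi(j)})\prod_{i=1}^nz_{\pi(i)}^{x_i}.
\end{equation}
This function is unchanged when a constant is added to all coordinates. By \eqref{eq:bethe}, it is also unchanged by $\sigma x=(x_2,\ldots,x_n,x_1+N)$. Term by term, we have
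\[
\sum_{k=1}^n\big(\Psi(x+e_k)+\Psi(x-e_k)\big)=\theta\,\Psi(x),\qquad\theta=\sum_{j=1}^n(z_j+z_j^{-1}).
\]
Moreover,
\[
\Psi(x+e_k)+\Psi(x-e_{k+1})=2\Delta\,\Psi(x)\qquad\text{if } g_k(x)=0.
\]
For $k<n$, this holds because the second expression for $B$ makes the contributions of $\pi$ and $\pi\circ(k,k+1)$ cancel. For $k=n$, it follows by applying $\sigma$. The two identities together give $L\Psi=\theta\Psi$ on $\Omega$. All terms of \eqref{eq:Psi} are positive, so $\Psi$ is a positive multiple of $\psi$ there.

Along a line with direction $d$, the function $\Psi$ is a positive combination of exponentials with the exponents $\sum_id_i\log z_{\pi(i)}$. Since the $z_j$ are distinct, these exponents can all vanish only if $d$ is constant. Hence $\Psi$ is convex, and it is strictly convex in every nonconstant direction.

If $x$ is not a block, we take $d$ as in \eqref{eq:d} and obtain $2\psi(x)<\psi(x+d)+\psi(x-d)$. So $x$ is not a maximizer, and the maximizers are precisely the blocks.

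Finally, let $n$ divide $N$. For any $x\in\Omega$, consecutive coordinates of the average of $x,\sigma x,\ldots,\sigma^{n-1}x$ differ by $N/n$. Thus this average is a real translate of a balanced configuration $x^*$, and convexity gives $\Psi(x^*)\le\Psi(x)$. Equality forces $\sigma x-x$ to be constant, which means that $x$ is balanced. This completes the proof of Theorem~\ref{thm:extremal}. \qed

\section{Further consequences of supermodularity}\label{sec:further}

\subsection{A row of the six-vertex model}

Consider the six-vertex model with weights $(1,1,c)$ on a torus with $N$ columns and $M$ rows, conditioned to have $n$ up arrows in each row of vertical edges. Let $\mu$ be the limiting law of one such row $\eta$ as $M\to\infty$. The \emph{heights} of the row are $h_j=\eta_1+\cdots+\eta_j$, $1\le j\le N$.

\begin{cor}
For every $c>0$, the measure $\mu$ is largest precisely at the balanced rows and smallest precisely at the blocks. Any two functions that are weakly increasing in the heights have nonnegative covariance under $\mu$.
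\end{cor}

\begin{proof}
In the sector with $n$ up arrows, the transfer matrix is symmetric, nonnegative and primitive. It commutes with $H$ for $\Delta=1-c^2/2<1$, see \cite{Bax82,DGHMT18}. Hence $\psi$ is its Perron--Frobenius eigenvector, and $\mu$ is proportional to $\psi^2$. The first assertion follows from Theorem~\ref{thm:extremal}.

The rows correspond to the sublattice $\{x\in\Omega\mid 1\le x_1,\ x_n\le N\}$, whose order is the reverse of the order given by the heights. By Theorem~\ref{thm:super}, $\log\mu$ is supermodular on this finite distributive lattice. The second assertion is then the FKG inequality \cite{FKG71}.
\end{proof}

\subsection{The exclusion process with enhanced current}

In the asymmetric simple exclusion process on $\mathbb Z/N\mathbb Z$, each particle jumps to the right at rate $p>0$ and to the left at rate $q$, where $0\le q\le p$, provided that the target site is empty. Let $J_t$ be the number of jumps to the right minus the number of jumps to the left up to time $t$. For $s>0$, reweight the law of the trajectory on $[0,t]$ by $e^{sJ_t}$, and let $\mu_s$ be the limit, as $t\to\infty$, of the resulting law at time $t/2$. The measure described in \cite{PSS10} corresponds to $s\to\infty$.

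\begin{cor}
Let $s>0$.
\begin{enumerate}
\item For every $t\ge0$, the expectation $\mathbb E_\eta[e^{sJ_t}]$ is largest for a balanced initial configuration $\eta$ and smallest for a block.
\item The function $\log\mu_s$ is strictly supermodular. In particular, $\mu_s$ is largest precisely at the balanced configurations and smallest precisely at the blocks.
\end{enumerate}
\end{cor}

\begin{proof}
Take $a=pe^s$, $b=qe^{-s}$ and $\kappa=p+q$, and note that $\kappa<a+b$. The total jump rate from $x$ is $\kappa$ times the number of nonzero gaps. The Feynman--Kac formula therefore gives $\mathbb E_\eta[e^{sJ_t}]=e^{-\kappa nt}(e^{tL}\one)(\eta)$. Now (1) follows from Theorem~\ref{thm:super} and Lemma~\ref{lem:extremal}.

The reweighted probability of $\xi$ at time $t/2$ is proportional to $e^{tL/2}(\eta,\xi)\,(e^{tL/2}\one)(\xi)$. Thus $\mu_s$ is proportional to $\tilde\psi\psi$, where $\tilde\psi$ is the positive left eigenvector of $L$. Transposing $L$ exchanges $a$ and $b$, and so does reflecting the ring. Hence $\tilde\psi$ is the reflection of $\psi$. Both factors have strictly supermodular logarithms, and Lemma~\ref{lem:extremal} gives (2).
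\end{proof}

\end{document}
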